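\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dcl}{\textup{dcl}}
\newcommand{\Th}{\textup{Th}}
\newcommand{\scl}{\textup{sc}}
\newcommand{\diam}{\textup{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[Discrete sets in strong definably complete OAGs]{The arithmetic structure of discrete sets in strong definably complete ordered Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the discrete sets definable in a definably complete ordered Abelian group whose theory is strong. Each such set, and each definable function on a power of it, can be defined from finitely many arithmetic progressions (Theorem~\ref{main}). Descriptions of this kind were known for Archimedean groups and in burden $2$. If the group is discretely ordered, or defines no dense-codense set, then its theory is NIP, and its dp-rank is found by counting the Archimedean classes of the steps of progressions (Theorem~\ref{nip}). In the last section, an example of dp-rank $2$ refutes a conjecture of Dolich and Goodrick about the gaps of discrete sets.
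\end{abstract}

\maketitle

\section{Introduction}

This note concerns the discrete sets definable in an expansion of an ordered Abelian group (``OAG'') which is definably complete and has a strong theory. Strength is a bound on combinatorial complexity which holds, for instance, whenever the burden or the dp-rank is finite. The model case is $\langle \R; +, <, \Z\rangle$, where every definable discrete subset of the line is a finite union of points and arithmetic progressions. A non-Archimedean group has room for more, since progressions whose steps lie in different Archimedean classes can be added together or linked by partial isomorphisms.

Recall that Dolich and Goodrick showed that the model case is typical of strong \emph{Archimedean} groups, and deduced that $\langle \Z; +, <\rangle$ has no proper strong expansion \cite[Theorem 2.18 and Corollary 2.20]{DG}. The expansions of $\langle \R; +, <\rangle$ by closed sets were classified by Walsberg in the strongly dependent case \cite[Theorem D]{W} and by And\'ujar Guerrero in the strong case \cite{AG}. For non-Archimedean groups, a description was available only in the lowest case: in a definably complete, densely ordered group of burden $2$, every definable discrete subset of the line can be defined from a single discrete subgroup \cite[Theorem 1.3]{DGdisc}. For larger finite burden, Dolich and Goodrick proved that passing repeatedly from a discrete set to its set of gaps leads to a finite set. They also conjectured that, in finite dp-rank, the gaps of a discrete set lie in finitely many Archimedean classes \cite[Theorem 1.1 and Question 1.2]{DGdisc}.

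Our goal is to describe the discrete sets in every strong definably complete OAG $\mc{R}$. To each infinite definable discrete set $D$ we attach an Archimedean class, its \emph{scale}, and we prove the following.

\begin{enumerate}
\item $D$ is a finite union of sets, each of which is made up of progressions with a fixed step whose endpoints form a finite set or a set of larger scale. A definable function on $D$ is affine along these progressions (Theorem~\ref{runs}).
\item Every definable subset of $D^n$ and every definable function on $D^n$ can be defined from $+$, $<$ and finitely many progressions in the line or the plane (Theorem~\ref{main}). When $\mc{R}$ is discretely ordered, this accounts for all definable sets.
\item If $\mc{R}$ is discretely ordered, or defines no dense-codense set, then it is NIP. If there are $k$ scales, its dp-rank is $k$ in the first case and $k+1$ in the second (Theorem~\ref{nip}). Consequently the open core of $\mc{R}$ is always strongly dependent (Corollary~\ref{core}).
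\end{enumerate}

The starting point is the idea behind Lemma 2.2 of \cite{DGtop}: an inp-pattern in a short interval can be copied next to every point of a discrete set, and the discrete set then supplies one more row. There it is applied once, to study topology in burden $2$. Its iteration down a sequence of smaller and smaller sets is in \cite[Lemma 2.10]{DG} and \cite[Section 2]{DGdisc}. We iterate it upwards as well, and apply it uniformly to definable families. This forces definable relations to be periodic, and definable functions to be affine, away from sets of larger scale.

The general results are in Section 2. Section 3 gives a counterexample to the conjecture above, of the least possible dp-rank.

Some other ingredients have classical sources. Deducing periodicity from overlapping occurrences of a word goes back to Morse and Hedlund \cite{MH}, and related arguments appear in \cite{MV} and \cite{DG}. Reconstructing a set from its local periods and its boundary is in the spirit of Muchnik \cite{Mu}. Our bound on dp-rank is modelled on the usual proof that weakly o-minimal theories are dp-minimal (see \cite{DGL}).

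\subsection{Notation and basic definitions}

``Definable'' allows parameters, and topological terms refer to the order topology. Thus every subset of a discretely ordered group is discrete. An ordered structure is \emph{definably complete} if each nonempty definable subset which is bounded above has a supremum.

For positive $a$ and $b$ we write $a \lesssim b$ if $a \leq nb$ for some integer $n$, and $b \ll a$ otherwise. We write $a \asymp b$ if $a \lesssim b \lesssim a$; the classes of $\asymp$ are the \emph{Archimedean classes}. Inequalities involving rational multiples are read in the divisible hull. A set is \emph{$a$-separated} if any two of its points differ by at least $a$. If $D$ is discrete, $S_D(x)$ or $S(x)$ is the successor of $x$ in $D$, and $S(x)-x$ is the \emph{gap} at $x$.

\begin{definition}
Let $v \in R^n$ with $v_1>0$. A \emph{progression with step $v$} is a nonempty definable set $P \subseteq R^n$ such that the first coordinates of distinct points differ by at least $v_1$, and $y+v \in P$ for every $y \in P$ whose first coordinate is not the largest. It is \emph{based} if its first point is $0$.
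\end{definition}

A progression may be bounded and still infinite. For $n=1$ these are the pseudo-arithmetic sets of \cite{DGdisc}.

\begin{definition}
(See \cite{A}.) Consider an array of formulas $\varphi_i(x; \overline{b}_{i,j})$ for $i \in I$ and $j<\omega$. It is an \emph{inp-pattern} of depth $|I|$ if each row is $k_i$-inconsistent for some $k_i$, and $\{\varphi_i(x;\overline{b}_{i,\eta(i)}) : i \in I\}$ is consistent for every $\eta : I \to \omega$. It is an \emph{ict-pattern} if each such path is consistent with the negations of all the other entries. The \emph{burden} and the \emph{dp-rank} are the suprema of the depths of inp-patterns and of ict-patterns, respectively. A theory is \emph{strong} if it has no infinite inp-pattern, and \emph{strongly dependent} if it is strong and NIP.
\end{definition}

We use the following standard facts (see \cite{A} and \cite{Sim}). Burden is at most dp-rank, with equality in NIP theories. The rows of a pattern can be taken mutually indiscernible over any given set. NIP need only be checked for formulas $\varphi(x;\overline{y})$ with $x$ a single variable.

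\section{Discrete sets in strong definably complete OAGs}

Throughout this section we assume the following:

\begin{itemize}
\item $\mc{R} = \langle R; +, <, \ldots\rangle$ is a definably complete expansion of a nontrivial OAG, which may be densely or discretely ordered;
\item its theory $T$ is strong;
\item $\mc{R}$ is a monster model of $T$, and sets of parameters are small.
\end{itemize}

\begin{fact}\label{dg}
\textup{(\cite[Corollaries 2.13 and 2.17]{DG})} A definable discrete subset of $R$ has no accumulation point, and its image under a definable function is discrete. If $\mc{R}$ is densely ordered, every nowhere dense definable subset of $R$ is discrete.
\end{fact}

In particular, a nonempty definable discrete set which is bounded below has a least element, and similarly for greatest elements. So successors and predecessors exist except at the ends, and a nonempty $A$-definable discrete set has a point in $\dcl(A)$. We will use these remarks without comment.

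We begin with the copying argument of \cite[Lemma 2.2]{DGtop}, in a form which can be iterated in either direction.

\begin{lem}\label{tower}
Let $I$ be an interval of $\Z$. Suppose that for each $i \in I$ we have $L_i>0$, a nonempty $L_i$-separated definable set $Y_i$, and pairwise disjoint nonempty intervals $W_{i,j} \subseteq [0,L_i)$ for $j<\omega$. Suppose also that whenever $i-1, i \in I$, $y \in Y_i$ and $j<\omega$, there is $y' \in Y_{i-1}$ with
\[ [y', y'+L_{i-1}) \subseteq y+W_{i,j}. \]
Then the formulas $x \in Y_i+W_{i,j}$ form an inp-pattern. In particular, $I$ is finite.
\end{lem}

\begin{proof}
The intervals $[y,y+L_i)$ for $y \in Y_i$ are disjoint, so each row is $2$-inconsistent. Let $\eta : I \to \omega$ and let $i_0 \leq i_1$ be in $I$. Pick $y_{i_1} \in Y_{i_1}$, and successively pick $y_{i-1} \in Y_{i-1}$ with $[y_{i-1},y_{i-1}+L_{i-1}) \subseteq y_i+W_{i,\eta(i)}$. Any point of $y_{i_0}+W_{i_0,\eta(i_0)}$ satisfies the path $\eta$ in rows $i_0, \ldots, i_1$.
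\end{proof}

The next lemma is essentially contained in \cite{DG} and \cite{DGdisc}.

\begin{lem}\label{descending}
Let $E_1, E_2, \ldots$ be a finite or infinite sequence of infinite definable sets. Suppose that $E_t$ is $a_t$-separated, that it lies in an interval of length $b_t$, and that $b_{t+1} \ll a_t$. Then the sequence is finite. If it has $k$ terms, then the burden of $T$ is at least $k$, and at least $k+1$ if $\mc{R}$ is densely ordered.
\end{lem}

\begin{proof}
Translate so that $E_t \subseteq [0,b_t]$, and choose distinct $e_{t,j} \in E_t$ for $j<\omega$. Let $Y_0=\{0\}$ and $L_0=3b_1$. For $t \geq 1$ let $Y_{-t}=E_1+\cdots+E_t$ and $L_{-t}=a_t$. Then $Y_{-t}$ is $a_t$-separated, as one sees by considering the first place at which two sums differ. Apply Lemma~\ref{tower} with $W_{1-t,j}=[e_{t,j},e_{t,j}+a_t)$. In the dense case, disjoint subintervals $W_{-k,j}$ of $[0,a_k)$ give one more row.
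\end{proof}

\begin{cor}\label{family}
Let $\mc{F}$ be a definable family of subsets of $R$.
\begin{enumerate}
\item For some $m$ there are no sets $F_1, \ldots, F_m$, each the intersection of a member of $\mc{F}$ with a bounded interval and each with at least $m$ points, such that $F_{t+1}$ is $(m \cdot \diam\, F_t)$-separated for all $t<m$.
\item For each nonzero convex subgroup $\Gamma$ of $R$ there are a positive $\gamma \in \Gamma$ and an integer $m$ such that no $\gamma$-separated member of $\mc{F}$ has $m$ points in an interval whose length is in $\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) fails for every $m$, list the sets in reverse order and apply compactness. This gives an infinite sequence as in Lemma~\ref{descending}. If (2) fails, we can choose sets contradicting (1) one after another, with diameters in $\Gamma$.
\end{proof}

We can now define the scale of a discrete set. Let $X$ be infinite, definable and discrete. For $n \geq 2$ let $c_n$ be the least value of $S^{n-1}(x)-x$ on $X$, which exists by Fact~\ref{dg}. Let $\Gamma_X$ be the convex subgroup generated by the $c_n$. A positive element $a$ belongs to $\Gamma_X$ just in case there is a finite bound on the number of points of $X$ in intervals of length $a$.

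\begin{lem}\label{principal}
There is $\gamma \in \Gamma_X$ such that, for every $n$, the set $X$ has $n$ consecutive points with all gaps between them less than $\gamma$. Hence $\gamma$ generates $\Gamma_X$ as a convex subgroup.
\end{lem}

\begin{proof}
The sets $\{x \in X : S(x)-x \geq a\}$ are $a$-separated and form a definable family. By Corollary~\ref{family}(2) there are $\gamma \in \Gamma_X$ and $m$ such that an interval with length in $\Gamma_X$ contains fewer than $m$ points whose gap is at least $\gamma$. Some interval of length $c_{nm}$ contains $nm$ points. The large gaps cut these into at most $m$ blocks, and one block has at least $n$ points. It follows that $c_n<n\gamma$.
\end{proof}

\begin{definition}
The \emph{scale} $\scl(X)$ is the Archimedean class of $\gamma$; we use the same notation for any of its elements. Finite sets have scale $\infty$. A \emph{scale of $\mc{R}$} is the scale of some infinite definable discrete set. A definable subset $Y$ of $X$ is \emph{sparse in $X$} if $\scl(X) \ll \scl(Y)$.
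\end{definition}

Here are some basic properties of scales.

\begin{enumerate}
\item[(S1)] Some interval of length $b$ contains infinitely many points of $X$ if and only if $\scl(X) \ll b$. If $X$ is $a$-separated, then $a \lesssim \scl(X)$.
\item[(S2)] The scale of a finite union is the least of the scales. If every interval containing $n$ points of $Y$ contains at least $n-1$ points of $X$, for all $n$, then $\scl(X) \lesssim \scl(Y)$.
\item[(S3)] If $X$ is $A$-definable, then it is a finite union of $A$-definable $\delta$-separated sets, where $\delta \asymp \scl(X)$ is a rational multiple of an element of $\dcl(A)$.
\end{enumerate}

The first two follow from the definition and saturation. For (S3), choose $n$ with $c_n \asymp \scl(X)$ and let $\delta=c_n/n$. Among any $n$ consecutive points there is a gap of size at least $\delta$. Partition $X$ according to the least $l$ such that $S^l(x)$ is the last point or has gap at least $\delta$.

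\begin{lem}\label{scales}
The discrete members of a definable family have only finitely many scales. The scales of $\mc{R}$ are well-ordered, and there are at most $|T|$ of them. If there are at least $k$, then the burden of $T$ is at least $k$, and at least $k+1$ in the dense case.
\end{lem}

\begin{proof}
Let $\scl(X) \ll b$ and take $\delta$ as in the proof of (S3). For some interval $J$ of length $b$, the set $\{x \in X \cap J : S(x)-x \geq \delta\}$ is infinite and $\delta$-separated. If $X$ ranges over a definable family, so do these sets. By saturation, $b$ can be chosen $\ll$ any given larger scale. Now Corollary~\ref{family}(1) gives the first assertion, and hence the bound $|T|$. Lemma~\ref{descending} gives the others.
\end{proof}

Lemma~\ref{descending} says nothing against an infinite \emph{increasing} sequence of scales. Our inductions pass from a set to a sparse subset, so we need the following chain condition. In finite burden it is immediate from Lemma~\ref{scales}.

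\begin{prop}\label{dcc}
There is no sequence $X_0 \supseteq X_1 \supseteq \cdots$ of infinite definable discrete sets in which each is sparse in the one before.
\end{prop}

\begin{proof}
Call such a sequence \emph{bad}.

\begin{claim}
If $(X_n)$ is bad, then there are $\gamma \ll L$ and a bad sequence whose first term $Y$ is an $L$-separated subset of $X_0$ with this property: for each $u \in Y$, every interval $[s,s+\gamma) \subseteq [u,u+L)$ meets $X_0$.
\end{claim}

\begin{proof}
Let $\eta_n=\scl(X_n)$. By Lemma~\ref{scales}, the sets $X_0 \cap J$, for intervals $J$, have finitely many scales. Choose $\nu$ so that each of these scales is either $\ll \eta_\nu$ or above all the $\eta_n$.

For $n \geq \nu$, use (S1) to choose an interval $J_n$ of length $\ll \eta_{n+1}$ containing infinitely many points of $X_n$. By saturation it has pairwise disjoint subintervals $J_{n,t}$ for $t<\omega$, each beginning at a point of $X_n$ and containing infinitely many such points. The set $X_0 \cap J_{n,t}$ is infinite and its scale is $\ll \eta_{n+1}$, so its scale is $\ll \eta_\nu$. Keeping infinitely many $n$, and infinitely many $t$ for each of them, we may assume that this scale is always the same class $\sigma$.

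By Lemma~\ref{principal} and saturation, each $X_0 \cap J_{n,t}$ has a block of consecutive points whose gaps are $\lesssim \sigma$ and whose diameter is $\gg \sigma$. Choose $\sigma \ll \gamma \ll L$ with $L$ smaller than all these diameters and $L \ll \eta_\nu$. Let $P$ be the set of $u \in X_0$ such that every interval $[s,s+\gamma) \subseteq [u,u+L)$ meets $X_0$. Then $P$ meets each $J_{n,t}$.

Let $\pi(x)$ be the least point of $P$ which is $\geq x$, when there is one. The sets $\pi[X_n]$ decrease. Applying $\pi$ to the first point of each $J_{n,t}$, we see that $\pi[X_n] \cap J_n$ is infinite. If $u<u'$ are in $\pi[X_n]$, then $X_n$ meets $(u,u']$, so $\eta_n \lesssim \scl(\pi[X_n])$ by (S2). By (S3), $\pi[X_\nu]$ is a finite union of $L$-separated definable sets. One of them, say $Z$, contains infinitely many points of $\pi[X_n] \cap J_n$ for infinitely many $n$. For these $n$,
\[ \eta_n \lesssim \scl(Z \cap \pi[X_n]) \ll \eta_{n+1}, \]
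so the sets $Z \cap \pi[X_n]$ form the required bad sequence.
\end{proof}

Applying the Claim repeatedly gives nonempty sets $Y_0 \supseteq Y_1 \supseteq \cdots$ and elements $\gamma_i \ll L_i$ such that $Y_i$ is $L_i$-separated and, for $i \geq 1$ and $u \in Y_i$, every interval $[s,s+\gamma_i) \subseteq [u,u+L_i)$ meets $Y_{i-1}$. In particular $L_{i-1}<2\gamma_i$. The intervals $W_{i,j}=[3j\gamma_i, 3(j+1)\gamma_i)$ then satisfy the hypotheses of Lemma~\ref{tower} with $I=\omega$, a contradiction.
\end{proof}

So we may prove a statement about all definable discrete sets by checking it for finite sets, and then for an infinite set $D$ assuming it for the sparse subsets of $D$. We call this \emph{induction on $D$}.

Next we study a discrete set away from its sparse subsets. Say that $D$ is \emph{normalized over $A$} if it is infinite, $A$-definable and $\delta$-separated, with $\delta \asymp \scl(D)$ a rational multiple of an element of $\dcl(A)$. By (S3), every infinite $A$-definable discrete set is a finite union of normalized sets of the same scale together with a sparse set.

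\begin{lem}\label{separated}
Let $D$ be normalized. For each definable family of subsets of $D$ there is $m$ such that every $m\delta$-separated member is sparse.
\end{lem}

\begin{proof}
Apply Corollary~\ref{family}(2) to $\Gamma_D$. If $Y \subseteq D$ is not sparse, then $\Gamma_Y=\Gamma_D$, so $Y$ has arbitrarily many points in intervals with length in $\Gamma_D$.
\end{proof}

\begin{definition}
Let $D$ be normalized over $A$. A point $x \in D$ is \emph{generic} over $A$ if it lies in no $A$-definable sparse subset of $D$. Its \emph{chain} is the sequence $x_i=S^i(x)$ for $i \in \Z$. A \emph{subchain} is a sequence $(x_{pi})_{i \in \Z}$, with $p \geq 1$, whose terms are exactly the points of the chain lying in some $A$-definable set $D_1 \subseteq D$.
\end{definition}

By (S2) and saturation, every $A$-definable subset which is not sparse contains a generic point. Also by (S2), $S$ and $S^{-1}$ preserve sparseness, so all the $x_i$ exist and are generic. By Lemma~\ref{separated}, the points with gap at least $m\delta$ form a sparse set for large $m$, so the gaps along the chain are $\lesssim \delta$. Finally, a subchain is the chain of $x$ in the normalized set $D_1$. Thus we may always replace a chain by a subchain.

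\begin{lem}\label{periodic}
Let $D$ be normalized over $A$.
\begin{enumerate}
\item For each $A$-definable $\rho \subseteq D^r$ there is $p \geq 1$ such that the shift $x_i \mapsto x_{i+p}$ preserves $\rho$ and its negation on the chain of every generic point.
\item Given a generic point and finitely many such relations, there is a subchain $(x_{pi})$ such that the shift by $p$ preserves all of them and their negations.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $u, y, s \in D$, let $\mu_{u,y}(s)$ be the point $s' \in D$ with $|(s'-y)-(s-u)|<\delta/3$, if there is one. It is unique, $\mu_{u,y}$ is strictly increasing, and $\mu_{u,y}(u)=y$. For $u \leq u^*$ in $D$, let $M(u,u^*)$ be the set of $y \in D$ such that $\mu_{u,y}$ is defined on $D \cap [u,u^*]$, maps it onto a set of consecutive points of $D$, and preserves $\rho$ and $\neg\rho$ there. These sets form a definable family. Take $m$ for this family from Lemma~\ref{separated}.

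Let $x$ be generic and let $L$ be a natural number. For $0 \leq i \leq L$ there is an integer $l_i$ with $x_i-x \in [l_i\delta/3,(l_i+1)\delta/3)$. Consider the points $y$ for which each $S^i(y)-y$ lies in the same interval as $x_i-x$, and for which $\rho$ holds of the same tuples from $y, \ldots, S^L(y)$ as from $x_0, \ldots, x_L$. They form an $A$-definable set which contains $x$ and is contained in $M(x_0,x_L)$. Hence $M(x_0,x_L)$ is not sparse, and so it contains points $y$ and $S^q(y)$ with $0<q<m$. For indices between $0$ and $L-q$ we get
\[ \rho(x_{i_1+q}, \ldots, x_{i_r+q}) \Leftrightarrow \rho(S^{i_1+q}(y), \ldots, S^{i_r+q}(y)) \Leftrightarrow \rho(x_{i_1}, \ldots, x_{i_r}). \]
So the shift by $m!$ preserves $\rho$ and $\neg \rho$ on indices between $0$ and $L-m!$. Since $L$ is arbitrary and the argument applies to every $x_i$, we may take $p=m!$.

(2) The shifts preserving all the relations and their negations on the chain form a subgroup $p\Z$, and $p>0$ by (1). Choose $L$ so that, for $0<q<p$, the relations behave differently on $x_{-L}, \ldots, x_L$ and on $x_{q-L}, \ldots, x_{q+L}$. Let $D_1$ be the set of $y$ such that they behave on $S^{-L}(y), \ldots, S^L(y)$ as they do on $x_{-L}, \ldots, x_L$. Then $x_i \in D_1$ if and only if $p$ divides $i$.
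\end{proof}

For a function $h : D \to R$ and a chain $(x_i)$, write $h_i=h(x_i)$ and $\Delta h_i=h_{i+1}-h_i$. We say that $h$ is \emph{affine} along the chain if $\Delta h_i$ is constant. It is then affine along every subchain.

\begin{prop}\label{affine}
Let $D$ be normalized over $A$ and let $x$ be generic. Then every $A$-definable $h : D \to R$ is affine along some subchain of the chain of $x$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{periodic}(2) to the relations giving the sign of
\[ \sum_{l=0}^{d} (-1)^l \binom{d}{l} h(u_l), \qquad d=1,2,3. \]
After passing to a subchain, each of the sequences $\Delta h$, $\Delta^2 h$ and $\Delta^3 h$ is always positive, always negative, or always zero. Call such a chain \emph{prepared} for $h$. On it, $|\Delta h_i|$ and $|\Delta^2 h_i|$ are monotone in $i$.

\begin{claim}
If the chain is prepared and $\Delta h \neq 0$, then there is $\gamma$ in a scale of $\mc{R}$ such that $|\Delta h_i|<\gamma$ for all $i$, $|\Delta h_i| \asymp \gamma$ for some $i$, and $n|\Delta^2 h_i|<\gamma$ for all $i$ and $n$.
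\end{claim}

\begin{proof}
Say $|\Delta h_i|$ is nondecreasing; the other case is symmetric. Let $\Gamma$ be the convex subgroup generated by the $\Delta h_i$. The sets $h[D \cap [x_i,x_j]]$ for $i<j$ belong to one definable family. Such a set has $j-i+1$ points, is $|\Delta h_i|$-separated, and has diameter in $\Gamma$. By Corollary~\ref{family}(2), some $\gamma \in \Gamma$ exceeds every $|\Delta h_i|$. Then $|\Delta h_{i_0}| \asymp \gamma$ for some $i_0$. By saturation there is $t$ above the whole chain such that $h[D \cap [x_{i_0},t]]$ is $|\Delta h_{i_0}|$-separated. For every $n$ this set has $n$ points in an interval of length $n\gamma$, so its scale is the class of $\gamma$.

Since $\Delta h$ and $\Delta^2 h$ have constant sign, any finite sum of terms $|\Delta^2 h_i|$ with distinct indices is less than $\gamma$. By monotonicity, each term is at most infinitely many of the others. This gives the last assertion.
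\end{proof}

Suppose that the Proposition fails. Since the scales are well-ordered, we can choose a counterexample, on a prepared chain, for which the class of $\gamma$ is least. Let $g(u)=h(S(u))-h(u)$. The increments of $g$ along any subchain are finite sums of terms $\Delta^2 h_i$, so they are zero or $\ll \gamma$ in absolute value. By minimality, $g$ is affine along some subchain $(x_{pi})$. This says that successive blocks of $p$ terms of the monotone sequence $\Delta^2 h$ have equal sums. Hence $\Delta^2 h$ is a constant $c$, and $c \neq 0$ because $h$ is a counterexample.

We now have $g(x_i)=g(x_0)+ic$, which lets us define addition of indices. Let $u \oplus w$ be the least $t \in D$ with $t \geq x_0$ and $g(t)=g(u)+g(w)-g(x_0)$, when there is one. Then $x_i \oplus x_j=x_{i+j}$ for $i,j \geq 0$. Consider the definable family
\[ F(w,t)=\{h(u \oplus w)-h(u) : u \in D,\ x_0 \leq u \leq t\}. \]
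Since $h_{i+j}-h_i=h_j-h_0+ijc$, for $j \geq 1$ the set $F(x_j,x_n)$ is a progression with $n+1$ points and step $j|c|$. This contradicts Corollary~\ref{family}(2) for the convex subgroup generated by $c$.
\end{proof}

Let $V$ be the set of steps of infinite progressions in $R$. Suppose that $h$ is affine along a chain, with increment $t \neq 0$. Then one definable family contains arbitrarily long finite progressions with step $|t|$, so $|t| \in V$ by saturation. Taking $h$ to be the identity, we see that every scale meets $V$. Conversely, the class of an element of $V$ is a scale.

\begin{prop}\label{steps}
Choose one element of $V$ in each scale. These elements form a basis for the $\Q$-linear span of $V$. Moreover $V \subseteq \dcl(\emptyset)$.
\end{prop}

\begin{proof}
Elements of distinct Archimedean classes are linearly independent. Let $v,w \in V$ with $v \asymp w$, and take infinite based progressions $E$ and $E'$ with these steps. Choose $L \gg v$ such that both extend beyond $L$. On $D=E \cap [0,L]$ define
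\[ h(x)=x-\max\{y \in E' : y \leq x\} \in [0,w). \]
By Proposition~\ref{affine}, $h$ is affine along some sequence $(x+ipv)_{i \in \Z}$. Its increment has the form $t=pv-qw$ with $q \in \Z$. Since $h$ takes values in $[0,w)$, either $t=0$, or $|t| \in V$ and $|t| \ll w$. By induction on the well-ordered set of scales, the chosen elements span $V$.

Thus $|V| \leq |T|$. As $V$ is invariant under automorphisms, its elements are algebraic over $\emptyset$, and so definable over $\emptyset$ by the ordering.
\end{proof}

We come to the structure theorem. Let $f : D \to R^n$ be definable, where $n=0$ is allowed, and write $z(x)=(x,f(x))$. Given $Y \subseteq D$ and $v \in R^{1+n}$, call $y \in Y$ a \emph{break} if $y$ is the last point of $Y$ or $z(S_Y(y))-z(y) \neq v$. Cutting $Y$ after each break divides it into \emph{runs}. The image under $z$ of a run with more than one point is a progression with step $v$.

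\begin{thm}\label{runs}
Let $D \subseteq R$ be infinite, discrete and $A$-definable, and let $f : D \to R^n$ be $A$-definable. Then $D$ is the union of an $A$-definable sparse set and finitely many $A$-definable sets $Y$, each of which has a sparse set of breaks with respect to some $v \in \dcl(\emptyset)^{1+n}$ with $v_1 \asymp \scl(D)$.
\end{thm}

\begin{proof}
We may assume that $D$ is normalized over $A$. By compactness, it is enough to put each generic point $x$ into such a set $Y$. Apply Proposition~\ref{affine} to the coordinates of $z$ in turn. We obtain an $A$-definable $D_1 \subseteq D$ such that $z$ has a constant increment $v$ along the chain of $x$ in $D_1$. Here $v_1 \asymp \delta$, and $v \in \dcl(\emptyset)^{1+n}$ by Proposition~\ref{steps}.

Divide $D_1$ into runs with respect to $v$. For $a>0$ let $Y_a$ be the union of the runs containing two points at distance at least $a$. Each break of $Y_a$ is the last point of one of these runs, so the breaks of $Y_a$ form an $a$-separated set. By Lemma~\ref{separated}, this set is sparse when $a=m\delta$ with $m$ large. The set $Y_{m\delta}$ is $A$-definable and contains $x$.
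\end{proof}

If there is only one scale, then sparse sets are finite, and $D$ is a finite union of points and progressions. This happens when $\mc{R}$ is densely ordered of burden $2$ (by Lemma~\ref{scales}), and when $T$ has an Archimedean model (by Proposition~\ref{steps}). In general we must continue with the breaks.

\begin{thm}\label{main}
Let $D \subseteq R$ be discrete and $A$-definable.
\begin{enumerate}
\item There are $\emptyset$-definable progressions $E_1, \ldots, E_l \subseteq R$ such that $D$ is definable over $\dcl(A)$ in $\langle R; +, <, E_1, \ldots, E_l\rangle$.
\item The same holds for every $A$-definable subset of $D^n$ and every $A$-definable function $D^n \to R$, if progressions in $R^2$ are also allowed.
\end{enumerate}
In particular, if $\mc{R}$ is discretely ordered, then it has the same definable sets as the expansion of $\langle R; +, <\rangle$ by the $\emptyset$-definable progressions in $R$ and $R^2$.
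\end{thm}

\begin{proof}
First note that of two based progressions with the same step $v$, one is an initial segment of the other. Indeed, take a point $y$ of their symmetric difference with least first coordinate. Then $y-v$ belongs to both, so it is the last point of one of them. It follows that the union of a definable family of based progressions with step $v$ is again one.

Let $f : D \to R^n$ be $A$-definable, with $n \in \{0,1\}$. We show by induction on $D$ that $z[D]$ is definable over $\dcl(A)$ from $+$, $<$ and $\emptyset$-definable progressions in $R^{1+n}$. For $n=0$ this is (1). The finite case is clear. Otherwise it suffices to treat $z[Y]$, for a nonempty set $Y$ with step $v$ as in Theorem~\ref{runs}.

For $s \in Y$, the set of differences $z(y)-z(s)$, where $y \geq s$ is in the run of $s$, is a based progression with step $v$. These sets are instances of a single formula. Let $E$ be the union of all instances of that formula which are based progressions with step $v$. Then $E$ is a based progression, and it is $\emptyset$-definable because $v$ is.

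Let $C$ consist of the first and last points of all runs, together with one point of $Y \cap \dcl(A)$. It is sparse by (S2). Let $C^+$ be the set of points of $C$ which are not last in their runs, and $C^-$ the set of those which are not first. By induction, $z[C]$, $z[C^+]$ and $z[C^-]$ are definable as required. We claim that a point $u$, with first coordinate $u_1$, belongs to $z[Y]$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $u \in z[C]$;
\item[(b)] $u-z(s) \in E$ for some $s \in C^+$ with $C \cap (s,u_1)=\emptyset$;
\item[(c)] $z(s)-u \in E$ for some $s \in C^-$ with $C \cap (u_1,s)=\emptyset$.
\end{enumerate}
If $y \in Y \setminus C$, then there is a nearest point of $C$ on at least one side of $y$, and it lies in the run of $y$. So $z(y)$ satisfies (b) or (c). Conversely, in case (b) the run of $s$ does not end before $u_1$. Translated by $-z(s)$, its image from $s$ onwards is an initial segment of $E$, so this image contains $u$. Case (c) is symmetric. This proves the claim.

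We finish (2) by induction on $n$, for infinite $D$. Sets can be coded by functions with two values in $\dcl(A)$, so let $f : D^n \to R$ be $A$-definable with $n \geq 2$. For each $\overline{a} \in D^{n-1}$, the graph of $f(\overline{a},\cdot)$ is defined by a formula $\theta$ in $+$, $<$ and $\emptyset$-definable progressions, with parameters $g(\overline{a})$ for some $A$-definable map $g$. By compactness, finitely many pairs $(\theta,g)$ suffice. Apply the inductive hypothesis to the coordinates of these maps $g$, and to the subsets of $D^{n-1}$ on which each pair works.
\end{proof}

For the rest of the section we turn to NIP and dp-rank. The idea is to slide a realization of a pattern along a discrete set until it reaches the boundary of one row. We lose that row, but we land in a sparse set.

For a definable subset $Y$ of a discrete set $X$, let $\partial_p Y$ be the set of $y \in Y$ such that $S_X^p(y)$ or $S_X^{-p}(y)$ is undefined or outside $Y$.

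\begin{lem}\label{boundary}
Let $X$ be normalized over $A$.
\begin{enumerate}
\item For each definable $Y \subseteq X$ there is $p$ such that $\partial_q Y$ is sparse for every positive multiple $q$ of $p$.
\item If $Y_1, \ldots, Y_d \subseteq X$ are definable, and their intersection $Y$ is nonempty and disjoint from $\dcl(A)$, then for every $p \geq 1$ the set $Y$ meets some $\partial_p Y_r$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add the parameters of $Y$ to $A$ and take $p$ from Lemma~\ref{periodic}(1). Then $\partial_q Y$ contains no generic point.

If (2) fails, then $Y$ is closed under $S^p$ and $S^{-p}$. Pick $x \in X \cap \dcl(A)$, and suppose for example that $Y$ has a point below $x$. The greatest such point $y$ satisfies $S^p(y) \geq x$. So $y=S^{-i}(x)$ for some $i \leq p$, and $y \in \dcl(A)$, a contradiction.
\end{proof}

Let $X$ be $A$-definable. Say that $\varphi(x;\overline{y})$ \emph{alternates on $X$} if there are an $A$-indiscernible sequence $(\overline{b}_j)_{j \in \Z}$ and $a \in X$ such that $\varphi(a;\overline{b}_j)$ holds exactly for even $j$. A \emph{weak pattern of depth $d$ in $X$} consists of formulas $\varphi_1, \ldots, \varphi_d$ and sequences $(\overline{b}_{r,j})_{j<\omega}$, mutually indiscernible over $A$, such that the sets
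\[ Y_r=\varphi_r(X;\overline{b}_{r,0}) \setminus \varphi_r(X;\overline{b}_{r,1}) \]
have a common point. An ict-pattern in $X$ gives a weak pattern of the same depth.

\begin{prop}\label{rank}
Let $X$ be discrete and $A$-definable. Then no formula alternates on $X$. If only $s<\omega$ scales of $\mc{R}$ are $\gtrsim \scl(X)$, then weak patterns in $X$ have depth at most $s$, and so $X$ has dp-rank at most $s$.
\end{prop}

\begin{proof}
We use induction on $X$, for all $A$ at once. The finite case is clear, and by (S3) we may assume that $X$ is normalized over $A$.

Take a weak pattern of depth $d \geq 1$. By indiscernibility, the sets $Y_r$ are disjoint from $\dcl(A)$. By Lemma~\ref{boundary}, their intersection meets a sparse set $\partial_p Y_r$. This set is defined over $A\overline{b}_{r,0}\overline{b}_{r,1}$, over which the other rows are mutually indiscernible. They form a weak pattern of depth $d-1$ in $\partial_p Y_r$, so $d-1 \leq s-1$.

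Now suppose that $\varphi$ alternates on $X$, and let $Y_r=\varphi(X;\overline{b}_{2r}) \setminus \varphi(X;\overline{b}_{2r+1})$ for $r \in \Z$. These sets are conjugate over $A$, so a single $p$ makes every $\partial_p Y_r$ sparse. For each $n$, the intersection of $Y_{-n}, \ldots, Y_n$ meets some $\partial_p Y_r$ with $|r| \leq n$. By indiscernibility, $\partial_p Y_0$ meets either $Y_1 \cap \cdots \cap Y_n$ or $Y_{-1} \cap \cdots \cap Y_{-n}$. One of these alternatives holds for all $n$. The corresponding half of the sequence is indiscernible over $A\overline{b}_0\overline{b}_1$, so by compactness $\varphi$ alternates on $\partial_p Y_0$. This contradicts the inductive hypothesis.
\end{proof}

\begin{thm}\label{nip}
Suppose that $\mc{R}$ is discretely ordered, or that it is densely ordered and defines no set which is dense and codense in an interval. Then $T$ is NIP. If there are exactly $k<\omega$ scales, then the dp-rank of $T$ is $k$ in the first case and $k+1$ in the second. If there are infinitely many scales, the dp-rank is infinite.
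\end{thm}

\begin{proof}
The lower bounds come from Lemma~\ref{scales}. In the first case, the rest is Proposition~\ref{rank} with $X=R$.

In the second case, the boundary of a definable subset of $R$ is nowhere dense, and hence discrete by Fact~\ref{dg}. Let $Y$ be a nonempty intersection of finitely many sets $Y_r$ as in the previous proof, now with $X=R$. Since $0 \notin Y$, definable completeness gives a boundary point $a$ of $Y$. It lies on the boundary of some $Y_r$. Moreover, $Y$ contains $a$, or an interval $(a,a+\epsilon)$, or an interval $(a-\epsilon,a)$. In the latter two cases, replace each formula $\varphi(x;\overline{y})$ by the formula saying that $\varphi$ holds on some interval immediately to the right, or to the left, of $x$. Then $a$ satisfies the required instances and negated instances of the new formulas.

So a weak pattern of depth $d$ in $R$ gives one of depth $d-1$ in the boundary of some $Y_r$, and $d-1 \leq k$ by Proposition~\ref{rank}. Likewise, suppose that $\varphi$ alternates on $R$. Arguing as in the previous proof, and fixing one of the three cases for infinitely many $n$, we find that $\varphi$ or one of its two modifications alternates on the boundary of $Y_0$. This is impossible.
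\end{proof}

The hypothesis on dense-codense sets cannot be removed, since the definably complete group of burden $2$ in \cite[Section 3]{DGtop} has the independence property. It does hold for the \emph{open core}, the reduct generated by the definable open sets. Indeed, And\'ujar Guerrero proved that the open core of a strong definably complete expansion of an ordered group is locally o-minimal \cite[Section 8]{AG}. He also showed that over $\R$ it has dp-rank at most $2$. For arbitrary groups we obtain:

\begin{cor}\label{core}
The open core of any model of $T$ is strongly dependent. If $T$ has finite burden, then the open core has finite dp-rank.
\end{cor}

\begin{proof}
The open core is a reduct, so it is definably complete and strong, and its burden is at most that of $T$. In the dense case it defines no dense-codense set, by local o-minimality, and this property passes to elementary extensions. Apply Theorem~\ref{nip}.
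\end{proof}

\begin{quest}
Can the progressions in $R^2$ in Theorem~\ref{main}(2) always be replaced by progressions in $R$?
\end{quest}

\section{A group of dp-rank $2$ with gaps in infinitely many Archimedean classes}

In this section we construct an expansion $\mc{R}$ of an OAG with the following properties:
\begin{itemize}
\item $\mc{R}$ is definably complete;
\item $\mc{R}$ is either discretely ordered of dp-rank $2$, or densely ordered of dp-rank $3$, as we choose; and
\item there is a definable discrete set whose gaps lie in infinitely many Archimedean classes.
\end{itemize}

This answers \cite[Question 1.2]{DGdisc} negatively. In particular the set of gaps need not be finite (compare \cite[Question 2.21]{DG}). The ranks are optimal: by \cite[Theorem 1.1]{DGdisc}, an infinite set of gaps requires burden at least $2$, and at least $3$ in the dense case. The construction is suggested by Theorem~\ref{runs}. Two progressions of the same scale may have slightly different steps, and then they drift apart at a smaller scale.

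Let $\mc{M}$ be a sufficiently saturated model of $\Th\langle \Z; +, <\rangle$ or of $\Th\langle \R; +, <, \Z\rangle$. Let $Z \subseteq M$ be its set of integers, and fix $N \in Z$ with $N \gg 1$. Put
\[ R=Z \times [0,N), \]
ordered lexicographically, with addition given by carrying:
\[ (q,j)+(q',j')=\begin{cases} (q+q',\, j+j') & \text{if } j+j'<N,\\ (q+q'+1,\, j+j'-N) & \text{otherwise.}\end{cases} \]
One may think of $(q,j)$ as $qN+j$. Formally, if $O$ is the convex subgroup of $M$ generated by $N$, then $R$ is a set of representatives for $(Z \times O)/\Z(1,-N)$, so it is an Abelian group. Also $(q,j)-(q',j')$ has nonnegative first coordinate exactly when $(q,j) \geq (q',j')$. These elements are closed under addition, so $R$ is an OAG. Let $\mc{R}$ be its expansion by all relations definable in $\mc{M}$ over $N$.

\begin{lem}
The structure $\mc{R}$ is definably complete. Its dp-rank is $2$ in the discrete case and $3$ in the dense case.
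\end{lem}

\begin{proof}
A nonempty definable set which is bounded above has a largest first coordinate $q$. Let $j \leq N$ be the supremum in $\mc{M}$ of its fiber over $q$. The supremum of the set is $(q,j)$ if $j<N$, and $(q+1,0)$ otherwise.

The structure $\mc{M}$ has dp-rank $1$ in the discrete case and $2$ in the dense case (see \cite{DG}). By Lemma~\ref{scales} it has only one scale, so $Z$ has dp-rank at most $1$ by Proposition~\ref{rank}. Since dp-rank is subadditive \cite{KOU}, $R \subseteq Z \times M$ has dp-rank at most $2$ or $3$, respectively. On the other hand, $\mc{R}$ has infinite progressions with steps $(0,1) \ll (1,0)$. So it has at least two scales, and Lemma~\ref{scales} gives the lower bounds.
\end{proof}

\begin{prop}
The gaps of the definable discrete set
\[ D=\{(q,0) : q \in Z,\ 0 \leq q<N\} \cup \{(q,q) : q \in Z,\ 0 \leq q<N\} \]
lie in infinitely many Archimedean classes.
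\end{prop}

\begin{proof}
For $q \in Z$ with $1 \leq q<N$, the successor of $(q,0)$ in $D$ is $(q,q)$, so $(0,q)$ is a gap. By saturation there are $q_0 \ll q_1 \ll \cdots \ll N$ in $Z$, and then $(0,q_0) \ll (0,q_1) \ll \cdots$ in $R$.
\end{proof}

Here $D$ is just the union of two progressions, with steps $(1,0)$ and $(1,1)$, so even sets with the simplest decomposition in Theorem~\ref{runs} violate the conjecture. What remains true, in every strong definably complete OAG, is the finiteness given by Lemma~\ref{scales}: the intersections of a definable discrete set with intervals have only finitely many scales.

\end{document}
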